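# Fekete points on a conductor: the Faraday cage beyond leading order

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider $N$ equal point charges of minimal Coulomb energy on the smooth boundary of a conductor in $\mathbb R^{d+1}$, $d\ge2$, possibly in an external field. At large $N$ they approach the equilibrium measure, which screens the interior perfectly. Korevaar and Monterie showed that the field left inside an isolated conductor is $O(N^{-1/d})$. Here we determine this field to leading order, together with the first correction to every smooth linear statistic. The residual potential is $N^{-1/d}$ times the harmonic extension of $\kappa_d\rho^{1-1/d}+\mathrm{const}$, where $\rho$ is the equilibrium density and $\kappa_d>0$ is universal. It follows that the Korevaar–Monterie order is attained by every smooth connected conductor except the ball. The proof combines local bounds on the potential, a reduction to finite-range interactions, and a transport of the charges together with their background.

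## 1. Introduction

### 1.1. Overview and related works

The electric field vanishes inside a charged conductor. If the unit charge is split into $N$ point charges, the ground state is a set of *Fekete points*, and the cancellation is only approximate. It is natural to ask what field remains.

For planar conductors with analytic boundary, the asymptotic positions of the Fekete points were found by Pommerenke [14]. In $\mathbb R^{d+1}$ with $d\ge2$, the classical results are estimates. Dahlberg [2] proved separation of order $N^{-1/d}$. The discrepancy was studied by Sjögren [18], and Korevaar's conjectured bound $O(N^{-1/d})$ [7] was obtained by Götz [4] up to a logarithm. See [12] for other Riesz kernels. Korevaar and Meyers [8] studied cages of equal charges on the sphere.

The closest earlier result is that of Korevaar and Monterie [9]. They proved that, away from the surface, the potential and the field of the Fekete points differ from their equilibrium values by $O(N^{-1/d})$. To our knowledge it has remained open whether the interior field really has this order, for which conductors, and with what profile. We answer these questions for smooth connected conductors.

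Corrections to the mean-field density are known for Coulomb gases filling a region of full dimension, see Leblé and Serfaty [11] and Serfaty [17]. We borrow from these works the transport method, which goes back to Johansson [6]. The mechanism behind our formula is also familiar in physics. A two-dimensional electron crystal has negative compressibility and therefore overscreens an applied field [1, 3].

Section 1.3 states the results. Section 2 contains the microscopic estimates, Section 3 evaluates the energy for a slowly varying density, and Section 4 proves the main formula. Two elementary constructions are placed in Appendices A and B.

### 1.2. Fekete points and the equilibrium measure

Let $d\ge2$ and let $\Omega\subset\mathbb R^{d+1}$ be a bounded domain whose boundary $\Sigma$ is a connected $C^\infty$ hypersurface. We write
$$
g(x)=|x|^{1-d},\qquad -\Delta g=c_d\,\delta_0,\qquad c_d=(d-1)|\mathbb S^d|,\qquad U^\nu=g*\nu .
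$$
For $f\in C^\infty(\Sigma)$, let $f^H$ be the continuous function on $\mathbb R^{d+1}$ which equals $f$ on $\Sigma$, is harmonic off $\Sigma$, and vanishes at infinity. We set
$$
\mathcal Nf=-c_d^{-1}[\partial_nf^H],
$$
where $n$ is the outward normal and the bracket is the exterior value minus the interior one. By boundary regularity, $\mathcal N$ is a bijection of $C^\infty(\Sigma)$, and
$$
U^{(\mathcal Nf)dS}=f^H,\qquad \int_\Sigma f\,\mathcal Nh\,dS=\frac1{c_d}\int_{\mathbb R^{d+1}}\nabla f^H\cdot\nabla h^H . \tag{1.1}
$$
The equilibrium measure of the isolated conductor is $\mu_0=\rho_0\,dS$, with $\rho_0=\mathcal N1/\int\mathcal N1\,dS$. Its density is positive by Hopf's lemma.

Given an external potential $Q\in C^\infty(\Sigma)$, let $x_1,\dots,x_N\in\Sigma$ be any minimizer of
$$
\mathcal H_N=\sum_{i\ne j}g(x_i-x_j)+2N\sum_iQ(x_i), \tag{1.2}
$$
and let $\mu_N=N^{-1}\sum_i\delta_{x_i}$. We define
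$$
\rho=\mathcal N(c-Q),\qquad \mu=\rho\,dS,
$$
with the constant $c$ chosen so that $\mu(\Sigma)=1$. Thus $U^\mu+Q=c$ on $\Sigma$. **We assume throughout that $\rho>0$ on $\Sigma$.** This holds automatically for the Fekete points, which correspond to $Q=0$ and $\rho=\rho_0$.

### 1.3. Main results

#### 1.3.1. General formula

**Theorem 1.1.** *There is a constant $\kappa_d>0$, depending only on $d$, with the following property. Set*
$$
w=\kappa_d\Big(\rho^{1-1/d}-\int_\Sigma\rho^{1-1/d}\,d\mu_0\Big). \tag{1.3}
$$
*For every sequence of minimizers of (1.2) and every $f\in C^\infty(\Sigma)$,*
$$
\lim_{N\to\infty}N^{1/d}\int f\,d(\mu_N-\mu)=\int_\Sigma f\,\mathcal Nw\,dS=\frac1{c_d}\int_{\mathbb R^{d+1}}\nabla f^H\cdot\nabla w^H . \tag{1.4}
$$
*Moreover,*
$$
N^{1/d}\big(U^{\mu_N}-U^\mu\big)\longrightarrow w^H \tag{1.5}
$$
*with all derivatives, locally uniformly in $\mathbb R^{d+1}\setminus\Sigma$.*

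The constant is
$$
\kappa_d=-\Big(1-\frac1{2d}\Big)e_d, \tag{1.6}
$$
where $e_d<0$ is the minimal energy per particle in a flat background of unit density, defined in (3.1). No assumption on the microscopic arrangement of the charges is needed. For orientation, the triangular lattice value for $e_2$, as in the conjecture of [10], gives $\kappa_2\approx2.94$.

#### 1.3.2. Isolated conductors

**Corollary 1.2.** *Let $Q=0$ and let $B$ be a closed ball of positive radius contained in $\Omega$. Then*
$$
\lim_{N\to\infty}N^{1/d}\max_B|\nabla U^{\mu_N}|=\max_B|\nabla w^H| ,
$$
*and this limit is zero if and only if $\Omega$ is a ball. If $\Omega$ is not a ball, we also have*
$$
\liminf_{N\to\infty}N^{1/d}\sup_{\mathsf H}|\mu_N(\mathsf H)-\mu_0(\mathsf H)|>0,
$$
*where $\mathsf H$ ranges over the open half-spaces.*

On a non-spherical conductor, the single test function $f=w$ is integrated with an error of exact order $N^{-1/d}$. For $d\ge3$ this is larger than the typical error for independent random points.

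#### 1.3.3. Ellipsoid

For an isolated ellipsoid in $\mathbb R^3$ with semiaxes $a_1,a_2,a_3$, the interior field is $-N^{-1/2}\nabla w^H+o(N^{-1/2})$, with
$$
w(x)=\frac{\kappa_2}{\sqrt{4\pi a_1a_2a_3}}\Big(\sum_{k=1}^3\frac{x_k^2}{a_k^4}\Big)^{-1/4}+\mathrm{const}. \tag{1.7}
$$

#### 1.3.4. Ball in a uniform field

Let $\Omega$ be the unit ball of $\mathbb R^3$ and $Q(x)=-Ex_3$, with $|E|<1/3$. The total field at the center satisfies
$$
\lim_{N\to\infty}\sqrt N\,\big[-\nabla(U^{\mu_N}+Q)(0)\big]
=-\frac{3\kappa_2}{4\sqrt\pi}\Big(\int_{-1}^1t\sqrt{1+3Et}\,dt\Big)\mathbf e_3 . \tag{1.8}
$$
The integral has the sign of $E$ and equals $E+O(E^3)$. The residual field is thus opposite to the applied one.

### 1.4. Main steps of the method

Formally, a density $\varrho$ has the mean-field energy, of order $N^2$, plus a local correction $e_dN^{2-1/d}\int\varrho^{2-1/d}$. The Euler–Lagrange equation of this sum gives (1.3). An expansion of the minimal energy does not justify this computation. The displacement (1.4) changes the energy only at order $N^{2-2/d}$, which is lost in a remainder $o(N^{2-1/d})$.

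We therefore move the charges and the background $N\mu$ by the same flow, and follow the energy of their difference. The argument has three steps.

1. The rescaled potential of a minimizer is bounded on average over every microscopic ball. As a result, interactions over distances much larger than the particle spacing contribute little.
2. The energy along the flow is asymptotically bounded below by the local functional, with equality at time zero.
3. Its second derivative along the flow is only $O(N^{2-1/d})$, so its first derivative at time zero converges. This derivative is a linear functional of the potential, which is thereby identified.

## 2. Screening at the microscopic scale

### 2.1. Notations

We dilate space by $L=N^{1/d}$. Let $S$ be either $L\Sigma$ or the hyperplane $\Pi=\mathbb R^d\times\{0\}$. For $0<t\le r$, the part of $S$ in a ball of radius $r$ has area at most $Cr^d$ and is covered by $C(r/t)^d$ balls of radius $t$.

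A *charge* on $S$ is a compactly supported measure
$$
q=\sum_{y\in Y}\delta_y-m\,dS,
$$
where $Y\subset S$ is finite and the background density $m\ge0$ is bounded. Its energy is
$$
F(q)=\iint_{x\ne y}g(x-y)\,dq(x)\,dq(y).
$$
For $r\ge1$, an *$r$-bump* is a function $\psi\in C^2(\mathbb R^{d+1})$, supported in a ball of radius $r$, with $|\nabla^k\psi|\le r^{-k}$ for $k=0,1,2$. We call $q$ *$A$-screened* if

- **(S1)** distinct atoms are at distance at least $1/A$, and $m\le A$;
- **(S2)** $|\int\psi\,dq|\le Ar^{d-3/4}$ for every $r$-bump $\psi$ and every $r\ge1$.

Condition (S1) implies $|q|(B(x,r))\le Cr^d$ for $r\ge1$. Constants $C$ may depend on $d$, $\Sigma$, the smooth data and $A$, but not on $N$. We always take $N$ large.

To a minimizer of (1.2) we associate the neutral charge
$$
q_N=\sum_{j=1}^N\delta_{y_j}-\nu,\qquad y_j=Lx_j,\qquad \nu=\rho(\cdot/L)\,dS\quad\text{on }L\Sigma .
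$$
Since $U^\mu=c-Q$ on $\Sigma$, the quantity $L^{d-1}F(q_N)$ differs from $\mathcal H_N$ by a constant. Hence $q_N$ minimizes $F$ among charges with background $\nu$ and $N$ atoms.

### 2.2. Bounds on the potential

The separation argument below is of the classical type used in [2].

**Lemma 2.1.** *The potential $\varphi=U^{q_N}$ satisfies*
$$
\sup_{x\in\mathbb R^{d+1}}\int_{B(x,1)}|\varphi|\le C, \tag{2.1}
$$
*and $q_N$ is $A$-screened with $A$ independent of $N$. Moreover, $F(q_N)\le F(q)$ for every charge $q$ on $L\Sigma$ with background $\nu$ and at most $N$ atoms.*

*Proof.* Let $u=1^H(\cdot/L)$. This function is superharmonic, lies between $0$ and $1$, and is at least $1/2$ within distance $2$ of $S=L\Sigma$. The average of any $U^q$ against the equilibrium measure of $S$ is a positive multiple of the total mass of $q$. In particular
$$
\lambda:=\min_S\varphi\le0 .
$$
The function $\Phi=\varphi-\lambda u$ is nonnegative on $S$, harmonic off $S$, and zero at infinity. Thus $\Phi\ge0$ everywhere.

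By minimality, $\varphi-g(\cdot-y_j)$ attains its minimum over $S$ at $y_j$, and this minimum is at most $\lambda$. Therefore
$$
\Phi_j:=\Phi-g(\cdot-y_j)=\sum_{i\ne j}g(\cdot-y_i)-U^\nu+|\lambda|u
$$
satisfies $\Phi_j(y_j)\le0$.

Let $h(z)$ be $g(z)$ minus the average of $g$ over $B(z,2)$. By Newton's theorem, $0\le h\le g\mathbf 1_{B(0,2)}$ and $h\ge g-C$. We average $\Phi$ over $B(y_j,2)$ and use the superharmonicity of $u$. This gives
$$
\frac1{|B(y_j,2)|}\int_{B(y_j,2)}\Phi+\sum_{i\ne j}h(y_i-y_j)
\le C+\Phi_j(y_j)+\int h(y-y_j)\,d\nu(y)\le C. \tag{2.2}
$$
All terms on the left are nonnegative. Hence $g(y_i-y_j)\le C$, which proves (S1).

Let a bar denote the average over balls of radius $1$. By (2.2) and $\Phi\ge0$, there is a constant $C_1>0$ such that
$$
\bar\varphi=\bar\Phi+\lambda\bar u\le C_1+\lambda/2\qquad\text{on }V=\bigcup_j\overline B(y_j,1).
$$
Outside $V$ the function $\bar\varphi$ is subharmonic, and it vanishes at infinity. So $\bar\varphi\le C_1$ everywhere.

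Suppose that $C_1+\lambda/2<0$. For small $\varepsilon>0$, the function $\bar\varphi+\varepsilon\bar g(\cdot-y_1)$ is then nonpositive on $V$, hence everywhere by the maximum principle. This is impossible at infinity, where neutrality gives $\bar\varphi=O(|x|^{-d})$. Thus $\lambda\ge-2C_1$ and $\varphi\ge\lambda u\ge-2C_1$. Together with $\bar\varphi\le C_1$, this proves (2.1).

For an $r$-bump $\psi$ we now obtain
$$
\Big|\int\psi\,dq_N\Big|=c_d^{-1}\Big|\int\varphi\,\Delta\psi\Big|\le Cr^{d-1},
$$
which implies (S2).

Finally, suppose that $q$ has fewer than $N$ atoms. Its total mass is negative, so $U^q(y)<0$ at some $y\in S$. Adding an atom at $y$ changes $F$ by $2U^q(y)<0$. We repeat this until there are $N$ atoms. ∎

### 2.3. Reduction to a finite range

Fix a smooth radial function $\chi$ with values in $[0,1]$, equal to $1$ on $B(0,1)$ and to $0$ outside $B(0,2)$. For $R\ge1$, let $F_R$ be defined as $F$, with $g(z)$ replaced by $g(z)\chi(z/R)$.

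**Lemma 2.2.** *Let $q$ be $A$-screened and supported in a ball of radius $\ell\ge1$. Then*
$$
|F(q)-F_R(q)|\le C\ell^dR^{-1/2}. \tag{2.3}
$$
*If a kernel $k$, smooth off the diagonal, satisfies*
$$
|\nabla_x^a\nabla_y^bk(x,y)|\le|x-y|^{1-d-a-b}\qquad(0\le a,b\le2,\quad 0<|x-y|\le8\ell), \tag{2.4}
$$
*then*
$$
\Big|\iint_{x\ne y}k\,dq\,dq\Big|\le C\ell^d. \tag{2.5}
$$

*Proof.* For $r\ge1$ put
$$
k_r(x,y)=k(x,y)\Big[\chi\Big(\frac{x-y}{2r}\Big)-\chi\Big(\frac{x-y}r\Big)\Big].
$$
This kernel is supported in $r\le|x-y|\le4r$, so it contributes only if $r\le2\ell$. By (S2) in the variable $y$, the function $p(x)=\int k_r(x,y)\,dq(y)$ satisfies
$$
|\nabla^ap|\le Cr^{1-d-a}\,r^{d-3/4}=Cr^{1/4-a},\qquad a=0,1,2 .
$$
We split $p$ by a partition of unity at scale $r$. At most $C(\ell/r)^d$ of the pieces meet the support of $q$. A second application of (S2) gives
$$
\Big|\iint k_r\,dq\,dq\Big|\le C(\ell/r)^d\,r^{1/4}\,r^{d-3/4}=C\ell^dr^{-1/2}.
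$$
Summing over $r=R,2R,4R,\dots$, with $k$ a multiple of $g(x-y)$, proves (2.3). For (2.5) we sum over $r=1,2,4,\dots$. The remaining pairs have $|x-y|\le2$. They contribute $O(\ell^d)$, by (S1) and the local integrability of $g$ on $S$. ∎

Estimate (2.5) plays the role of the commutator estimates used for Coulomb and Riesz gases, see [16] for a survey.

The functional $F_R$ is stable under small modifications. Suppose that $q$ satisfies (S1) and that $W$ is covered by $M$ unit balls. Then
$$
\iint_{x\in W,\ 0<|x-y|\le4R}g(x-y)\,d|q|(x)\,d|q|(y)\le C_RM .
$$
We shall use three consequences, valid for $0\le\eta\le1/2$.

- **(F1)** Removing the part of $q$ in $W$, or only its atoms, changes $F_R$ by at most $C_RM$.
- **(F2)** Changing the background density by at most $\eta$ on $W$ changes $F_R$ by at most $C_R\eta M$.
- **(F3)** If $q$ is supported in $W$, pushing it forward by a map which multiplies all distances by factors in $[1-\eta,1+\eta]$ changes $F_R$ by at most $C_R\eta M$.

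### 2.4. Cells

Let $\varrho$ be a smooth positive density on $\Sigma$. In Appendix A we construct $r_0>0$ and, for each $p\in\Sigma$, a diffeomorphism $\Psi_p$ of $\mathbb R^{d+1}$ with these properties:

- $\Psi_p(0)=p$, and $D\Psi_p(0)$ is orthogonal;
- the first and second derivatives of $\Psi_p$ and $\Psi_p^{-1}$ are bounded uniformly in $p$;
- inside $B(0,r_0)$, the surface $\Psi_p^{-1}(\Sigma)$ coincides with $\Pi$, and the pullback of $\varrho\,dS$ is $\varrho(p)\,dy$.

A *cell* of center $p$ and side $\delta$ is the set $P=\Psi_p([-\delta/2,\delta/2]^d)$. Here $\delta$ is at most a small fixed multiple of $r_0$. For any map $\Psi$ we write $\Psi^L(x)=L\Psi(x/L)$.

**Lemma 2.3.** *Let $q$ be an $A$-screened charge supported in a ball of radius $O(L)$.*

*(i) If $\Psi$ is a diffeomorphism of $\mathbb R^{d+1}$ such that $\Psi^{\pm1}$ have bounded first and second derivatives, then $(\Psi^L)_\#q$ satisfies (S2) with a constant independent of $L$.*

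*(ii) If $q$ lives on $L\Sigma$ and $P$ is a cell, then $q\mathbf 1_{LP}$ and its pullback by $\Psi_p^L$ are screened, with a constant independent of $L$ and $P$.*

*Proof.* (i) If $r\le CL$ and $\psi$ is an $r$-bump, then $\psi\circ\Psi^L$ is a bounded multiple of a $C'r$-bump. For larger $r$, we first multiply $\psi$ by a cutoff at scale $L$ equal to $1$ on the support of the measure.

(ii) Condition (S1) is clear. By (i), the pullback $\hat q$ of $q$ satisfies (S2), and it suffices to prove (S2) for $\hat q\mathbf 1_T$, where $T\subset\Pi$ is the cube of side $\delta L$.

Choose smooth functions $\theta_t$ on $\Pi$, with $|\nabla^k\theta_t|\le Ct^{-k}$. We take them equal to $1$ where $\operatorname{dist}(\cdot,\Pi\setminus T)\ge2t$ and to $0$ where this distance is at most $t$. Let $\psi$ be an $r$-bump. We may assume that $r$ is a power of $2$, and write
$$
\mathbf 1_T=\theta_r+\sum_{t=1,2,4,\dots,r/2}(\theta_t-\theta_{2t})+(\mathbf 1_T-\theta_1).
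$$
On $\Pi$, the product of $\psi$ with the term of scale $t\le r$ is a sum of at most $C(r/t)^{d-1}$ bounded multiples of $t$-bumps. Only scales $t\le\delta L$ occur, so these bumps can be supported in $B(0,r_0L)$, where $\hat q$ is carried by $\Pi$. The last term contributes $O(r^{d-1})$ by (S1). Hence
$$
\Big|\int_T\psi\,d\hat q\Big|\le C\sum_{t=1,2,4,\dots,r}(r/t)^{d-1}t^{d-3/4}+Cr^{d-1}\le Cr^{d-3/4}. \qquad∎
$$

## 3. Energy of a slowly varying density

### 3.1. The flat constant

A *cube charge* of side $\ell$ is a charge on $\Pi$ whose background is Lebesgue measure on a closed cube of side $\ell$, and whose atoms lie in that cube. We define
$$
e_d=\inf\ \liminf_{k\to\infty}\ \ell_k^{-d}F(q^{(k)}). \tag{3.1}
$$
The infimum runs over all $A$ and all sequences of $A$-screened cube charges $q^{(k)}$ with sides $\ell_k\to\infty$. Such sequences exist by Lemmas 2.1 and 2.3, after a dilation. By (2.5) we have $e_d<+\infty$, and we show below that $-\infty<e_d<0$.

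Dilating by $\alpha^{1/d}$ turns a constant background density $\alpha$ into density $1$, and divides $F$ by $\alpha^{1-1/d}$. Hence uniformly screened charges on cubes of side $\ell\to\infty$, with density $\alpha$, satisfy
$$
\liminf\ \ell^{-d}F\ge e_d\,\alpha^{2-1/d}. \tag{3.2}
$$
We also need nearly optimal charges for every large side, with control of the number of atoms.

**Lemma 3.1.** *Let $e'>e_d$ and $D\ge1$. There is $A$ with the following property. For all large $\ell$ and every integer $M$ with $|M-\ell^d|\le D\ell^{d-3/4}$, there is an $A$-screened cube charge of side $\ell$ with $F\le e'\ell^d$. It has at most $M$ atoms, all at distance at least $1/A$ from the boundary of the cube.*

The proof, by periodic repetition of one block, is given in Appendix B.

### 3.2. Curved surfaces

The next proposition is the analogue on $\Sigma$ of the Euclidean expansion of Petrache and Serfaty [13]. We include a proof because we need the lower bound for charges which are not minimizers. The passage from cubes to surfaces follows the scheme used by Hardin and Saff [5] for short-range energies.

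**Proposition 3.2.** *We have $-\infty<e_d<0$, and the following hold.*

*(i) Let $\varrho$ be a smooth positive density on $\Sigma$. If $\tilde q_N$ are uniformly screened charges on $L\Sigma$ with background $\varrho(\cdot/L)\,dS$, then*
$$
\liminf_{N\to\infty}N^{-1}F(\tilde q_N)\ge e_d\int_\Sigma\varrho^{2-1/d}\,dS .
$$

*(ii) The minimizers satisfy*
$$
\lim_{N\to\infty}N^{-1}F(q_N)=e_d\int_\Sigma\rho^{2-1/d}\,dS .
$$

*Proof.* **Decomposition into cells.** Fix $R\ge1$ and a small $\eta>0$. By Vitali's covering theorem, there are finitely many disjoint cells $P_i$, with centers $p_i$ and sides $\delta_i\le\eta$, which cover $\Sigma$ up to a set of area at most $\eta$. We have $\sum_i\delta_i^d\le C$ and
$$
\sum_i\varrho(p_i)^{2-1/d}\delta_i^d=\int_\Sigma\varrho^{2-1/d}\,dS+O(\eta). \tag{3.3}
$$

Let $q=\tilde q_N$ and $q_i=q\mathbf 1_{LP_i}$. By Lemma 2.3, the $q_i$ are screened with a constant independent of $N$ and of the cells. For large $N$ the sets $LP_i$ are more than $2R$ apart, and the rest of $L\Sigma$ is covered by $C\eta N$ unit balls. We apply (2.3) to $q$ and to each $q_i$, and (F1) to the uncovered part. This gives
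$$
\Big|F(q)-\sum_iF(q_i)\Big|\le\big(CR^{-1/2}+C_R\eta\big)N. \tag{3.4}
$$

On the cube of side $\delta_iL$, the map $\Psi_{p_i}^L$ multiplies distances by $1+O(\eta)$. Let $\beta$ be a screened charge on $LP_i$ and $\hat\beta$ its pullback. By (2.3) and (F3),
$$
|F(\beta)-F(\hat\beta)|\le\big(CR^{-1/2}+C_R\eta\big)\delta_i^dN . \tag{3.5}
$$
In (3.4) and (3.5), $C$ and $C_R$ do not depend on $\eta$ or on the cells.

**Upper bound.** Take $\varrho=\rho$ and $q=q_N$, and fix a real number $e'>e_d$. Let $\ell_i=\rho(p_i)^{1/d}\delta_iL$, and let $M_i$ be the number of atoms of $q_i$. We test (S2) for $q_i$ against a cutoff equal to $1$ on its support. This gives $|M_i-\ell_i^d|\le D\ell_i^{d-3/4}$, with $D$ independent of the cell.

Take the cube charge given by Lemma 3.1 for $\ell_i$ and $M_i$, centered at $0$. Dilate it by $\rho(p_i)^{-1/d}$ and push it forward by $\Psi_{p_i}^L$. We obtain a screened charge $q_i'$ on $LP_i$, with the same background as $q_i$ and no more atoms. By (3.5),
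$$
F(q_i')\le\big(e'\rho(p_i)^{2-1/d}+CR^{-1/2}+C_R\eta\big)\delta_i^dN, \tag{3.6}
$$
where the constants may now depend on $e'$. Lemma 2.1 gives
$$
F(q)\le F(q-q_i+q_i'). \tag{3.7}
$$

For $\beta=q_i$ or $\beta=q_i'$, the charges $\beta$, $q-q_i$ and $q-q_i+\beta$ are uniformly screened. Separation holds for $q-q_i+q_i'$ because the atoms of $q_i'$ stay away from the boundary of the cell. For any $R'\ge1$, the interaction between $\beta$ and $q-q_i$ in $F_{R'}$ involves only points within distance $CR'$ of that boundary. Hence (2.3) gives
$$
|F(q-q_i+\beta)-F(q-q_i)-F(\beta)|\le CN(R')^{-1/2}+C_{R'}L^{d-1}.
$$
As $R'$ is arbitrary, the left side is $o(N)$. So (3.7) implies $F(q_i)\le F(q_i')+o(N)$.

We insert this and (3.6) in (3.4), and use (3.3). Letting $N\to\infty$, then $\eta\to0$, then $R\to\infty$, we get
$$
\limsup_{N\to\infty}N^{-1}F(q_N)\le e'\int_\Sigma\rho^{2-1/d}\,dS\qquad\text{for every }e'>e_d. \tag{3.8}
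$$
Since $F(q_N)\ge-CN$ by (2.5), this also shows that $e_d>-\infty$.

**Lower bound.** We return to general $\varrho$ and $\tilde q_N$. By (3.2), the pullbacks satisfy
$$
\liminf_{N\to\infty}N^{-1}F(\hat q_i)\ge e_d\,\varrho(p_i)^{2-1/d}\delta_i^d .
$$
We combine this with (3.3)–(3.5) and take the limits in the same order. This proves (i). Together with (3.8), it also proves (ii).

**Sign of $e_d$.** Using one chart, we write $\nu=\sum_{j=1}^N\nu_j$, where the $\nu_j$ are probability measures with bounded densities and at least $N/C$ of them have support of diameter at most $C$. Choose $N$ independent points with laws $\nu_j$. The expected energy of the corresponding charge is
$$
-\sum_j\iint g(x-y)\,d\nu_j(x)\,d\nu_j(y)\le-N/C' .
$$
Thus $F(q_N)\le-N/C'$, and (ii) gives $e_d<0$. ∎

## 4. Derivation of the general formula

### 4.1. Transport of the charges and the background

Let $v$ be a smooth tangent vector field on $\Sigma$, extended to a smooth compactly supported field on $\mathbb R^{d+1}$. Let $\Theta_t$ be its flow. It preserves $\Sigma$, and we write
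$$
(\Theta_t)_\#\mu=\rho^{(t)}dS,\qquad \dot\rho=\partial_t\rho^{(t)}\big|_{t=0}=-\operatorname{div}_\Sigma(\rho v).
$$
For $|t|\le1$ we set
$$
G_N(t)=N^{-1}F\big((\Theta_t^L)_\#q_N\big),\qquad G(t)=e_d\int_\Sigma(\rho^{(t)})^{2-1/d}\,dS .
$$
We also return to the original scale by defining
$$
\varphi_N(x)=U^{q_N}(Lx)=N^{1/d}\big(U^{\mu_N}-U^\mu\big)(x). \tag{4.1}
$$

**Lemma 4.1.** *We have $|G_N''(t)|\le C$ for $|t|\le1$, and*
$$
G_N'(0)=-2\int_\Sigma\varphi_N\,\dot\rho\,dS . \tag{4.2}
$$

*Proof.* Let $Z=\Theta_t(x)-\Theta_t(y)$, and let dots denote derivatives in $t$. We have
$$
k(x,y):=\partial_t^2g(Z)=\nabla^2g(Z)(\dot Z,\dot Z)+\nabla g(Z)\cdot\ddot Z .
$$
Each of $Z,\dot Z,\ddot Z$ is the difference of the values at $x$ and $y$ of a smooth map with bounded derivatives. For $|x-y|$ in a bounded range, their derivatives of order $j\ge0$ in $(x,y)$ are therefore $O(|x-y|^{1-j})$. Also $|Z|\ge|x-y|/C$. So $k$ obeys the bounds in (2.4) on that range, up to a constant factor.

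The same bounds then hold for $k^L(x,y)=L^{1-d}k(x/L,y/L)$ on the range $|x-y|\le CL$, with a constant independent of $L$. We may differentiate under the integral, since $g$ is integrable against $|q_N|\otimes|q_N|$ off the diagonal. By (2.5),
$$
|G_N''(t)|=N^{-1}\Big|\iint_{x\ne y}k^L\,dq_N\,dq_N\Big|\le C .
$$

For the first derivative, we move the atoms by $\Theta_t^L$ and the background by $\Theta_\tau^L$. The resulting energy is smooth in $(t,\tau)$, because the potential of a smooth density is smooth along the surface. Its derivative in $t$ vanishes at $(0,0)$, by minimality of $q_N$. Its derivative in $\tau$ at $(0,0)$ is
$$
-2\int_{L\Sigma}U^{q_N}(y)\,\dot\rho(y/L)\,dS(y)=-2N\int_\Sigma\varphi_N\,\dot\rho\,dS .
$$
Adding the two derivatives gives (4.2). ∎

### 4.2. Proof of Theorem 1.1

By Lemma 2.3(i), the transported charges are uniformly screened. Proposition 3.2 therefore gives
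$$
\liminf_{N\to\infty}G_N(t)\ge G(t),\qquad \lim_{N\to\infty}G_N(0)=G(0).
$$
By Lemma 4.1 we have $tG_N'(0)\ge G_N(t)-G_N(0)-Ct^2$, so
$$
\liminf_{N\to\infty}\,tG_N'(0)\ge G(t)-G(0)-Ct^2 .
$$
We divide by $|t|$ and let $t\to0$ from each side. This shows that $G_N'(0)\to G'(0)$. By (4.2) and (1.6), this means
$$
\lim_{N\to\infty}\int_\Sigma\varphi_N\,\dot\rho\,dS=\kappa_d\int_\Sigma\rho^{1-1/d}\,\dot\rho\,dS=\int_\Sigma w\,\dot\rho\,dS .
$$

Since $\Sigma$ is connected, every smooth $\xi$ with $\int\xi\,dS=0$ is of the form $\dot\rho$, with $v=-\rho^{-1}\nabla_\Sigma\Delta_\Sigma^{-1}\xi$. In the remaining direction $\xi=\rho_0$, neutrality gives $\int\varphi_N\,d\mu_0=0$, and (1.3) gives $\int w\,d\mu_0=0$. Thus
$$
\lim_{N\to\infty}\int_\Sigma\varphi_N\,\xi\,dS=\int_\Sigma w\,\xi\,dS\qquad\text{for all }\xi\in C^\infty(\Sigma).
$$
We take $\xi=\mathcal Nf$. By (1.1), (4.1) and Fubini's theorem,
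$$
N^{1/d}\int f\,d(\mu_N-\mu)=\int_\Sigma\varphi_N\,\mathcal Nf\,dS\longrightarrow\int_\Sigma w\,\mathcal Nf\,dS=\int_\Sigma f\,\mathcal Nw\,dS,
$$
which is (1.4).

For $x\notin\Sigma$, the choice $f=g(x-\cdot)$ gives $\varphi_N(x)\to w^H(x)$. The functions $\varphi_N$ are harmonic off $\Sigma$. By (2.1), they are bounded on compact subsets of $\mathbb R^{d+1}\setminus\Sigma$, uniformly in $N$. The convergence is therefore locally uniform with all derivatives, which is (1.5). Finally, $\kappa_d>0$ by Proposition 3.2. ∎

### 4.3. Proof of Corollary 1.2

For $Q=0$ the potential $U^\mu$ is constant in $\Omega$, so the formula for the limit follows from (1.5). By analyticity, the limit vanishes exactly when $w^H$ is constant in $\Omega$, that is, when $\rho_0$ is constant. This holds for the ball.

For the converse we use the following theorem of Reichel [15]. *If a bounded $C^{2,\alpha}$ domain has connected exterior, and the exterior normal derivative of its equilibrium potential is constant on the boundary, then the domain is a ball.* This normal derivative is a multiple of $\rho_0$, and our exterior is connected because $\Sigma$ is.

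Suppose now that $\Omega$ is not a ball. Then $\sigma=(\mathcal Nw)\,dS$ is a nonzero signed measure. Such a measure is determined by its values on half-spaces, so $\sigma(\{x\cdot\omega>a\})\ne0$ for some $\omega$ and $a$. Let $\zeta$ be a smooth probability density supported in $(a,a+\varepsilon)$, and set
$$
f(x)=\int\zeta(b)\,\mathbf 1_{\{x\cdot\omega>b\}}\,db .
$$
This function is smooth, and $\int f\,d\sigma\ne0$ for small $\varepsilon$. Also $|\int f\,d(\mu_N-\mu_0)|\le\sup_{\mathsf H}|\mu_N(\mathsf H)-\mu_0(\mathsf H)|$. The last assertion now follows from (1.4). ∎

### 4.4. Specialization to simple geometries

The classical equilibrium density of the ellipsoid is
$$
\rho_0(x)=\frac1{4\pi a_1a_2a_3}\Big(\sum_k\frac{x_k^2}{a_k^4}\Big)^{-1/2}.
$$
Substituting it in (1.3) gives (1.7).

On the unit sphere of $\mathbb R^3$, the density $x_3/(4\pi)$ has interior potential $x_3/3$. For $Q=-Ex_3$ we thus have $\rho=(1+3Ex_3)/(4\pi)$, which is positive for $|E|<1/3$, and $U^\mu+Q$ is constant in the ball. The Poisson formula gives
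$$
\nabla w^H(0)=\frac3{4\pi}\int_{\mathbb S^2}x\,w(x)\,dS=\frac{3\kappa_2}{4\sqrt\pi}\Big(\int_{-1}^1t\sqrt{1+3Et}\,dt\Big)\mathbf e_3 .
$$
Together with (1.5), this proves (1.8).

## 5. Conclusion

We have obtained the first correction to the distribution of minimal Coulomb energy points on a smooth connected conductor, in every dimension $d+1\ge3$. It is the single layer whose potential on the surface is $\kappa_d\rho^{1-1/d}$, up to an additive constant. Among isolated conductors, the ball is the only one whose interior field is $o(N^{-1/d})$.

The argument gives no rate of convergence in (1.4), and it does not determine the order of the field inside the isolated ball. It also leaves out disconnected surfaces, since a flow cannot transfer charge between components. Finally, it requires the density to be smooth and positive. Conductors with edges, and external fields strong enough to empty part of the surface, would need a separate analysis.

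## Appendix A. Charts with constant density

We place $p$ at the origin, with tangent plane $\Pi$. Near $p$, the surface is a graph $y\mapsto(y,\gamma(y))$ with $\gamma(0)=0$ and $\nabla\gamma(0)=0$. In these coordinates $\varrho\,dS=\varrho(p)J(y)\,dy$, with $J(0)=1$. The map
$$
y\longmapsto z=\Big(\int_0^{y_1}J(t,y_2,\dots,y_d)\,dt,\ y_2,\dots,y_d\Big)
$$
has Jacobian $J$, and its derivative at $0$ is the identity. We invert it and set
$$
\Psi(z,z_{d+1})=\big(y(z),\ \gamma(y(z))+z_{d+1}\big).
$$
Near $0$, this map sends $\Pi$ to $\Sigma$ and $\varrho(p)\,dz$ to $\varrho\,dS$. The difference $\Psi-\mathrm{id}$ vanishes to second order at $0$. Multiplying this difference by a cutoff of small radius gives a global diffeomorphism $\Psi_p$ which is $C^1$-close to the identity. By compactness of $\Sigma$, all radii and bounds can be chosen independent of $p$.

## Appendix B. Proof of Lemma 3.1

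**Resizing.** Take a screened cube charge of large side $a$, and let $|a'/a-1|\le Ca^{-3/4}$. We dilate it by $a'/a$ and reset the background density to $1$. The reset adds a density $O(a^{-3/4})$ on a cube of side $a'$, and such a density satisfies (S2). The new cube charge is therefore screened, with a constant independent of $a$. By (F2) and (F3), $F_R$ changes by at most $C_Ra^{d-3/4}$.

**A neutral block.** Fix $e''\in(e_d,e')$. By (3.1), there are a constant $A_0$ and $A_0$-screened cube charges of arbitrarily large side $a_0$ with $F\le e''a_0^d$. The constants below may depend on $A_0$, $e''$ and $D$, but not on $a_0$ or $\ell$.

We delete the atoms within distance $1$ of the boundary of the cube. At most $Cr^{d-1}$ of them lie in any ball of radius $r\ge1$, so the charge remains screened. By (S2), the number of remaining atoms is $n_0=a_0^d+O(a_0^{d-3/4})$. We resize to the side $a=n_0^{1/d}$. This gives a screened cube charge $b$ of total mass zero, with atoms at distance at least $1/2$ from the boundary. By (2.3), (F1) and the resizing estimate,
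$$
F_R(b)\le\big(e''+CR^{-1/2}+C_Ra^{-3/4}\big)a^d . \tag{B.1}
$$

**Periodic repetition.** Let $b_j$ be the sum of $j^d$ translates of $b$ which tile a cube of side $ja$. It satisfies (S1). We check that it satisfies (S2) with a constant independent of $j$ and $a$.

Let $\psi$ be an $r$-bump. If $r\le a$, its support meets a bounded number of blocks, and the bound is immediate. If $r\ge a$, we subtract from $\psi$, on each block, its value at the center of that block. This does not change the integral, since the blocks are neutral. On the block, the difference agrees with $Ca/r$ times a $Ca$-bump. At most $C(r/a)^d$ blocks contribute, so
$$
\Big|\int\psi\,db_j\Big|\le C(r/a)^{d}\,(a/r)\,a^{d-3/4}=Cr^{d-1}a^{1/4}\le Cr^{d-3/4}.
$$
Different blocks interact in $F_R$ only within distance $2R$ of their boundaries. Hence
$$
F_R(b_j)\le j^d\big(F_R(b)+C_Ra^{d-1}\big). \tag{B.2}
$$

**Choice of the parameters.** Let $\ell\ge a^4$ and $j=\lfloor M^{1/d}/a\rfloor$. Then $b_j$ has $(ja)^d\le M$ atoms, and $|ja/\ell-1|\le C\ell^{-3/4}$. We resize $b_j$ to the side $\ell$. The result is uniformly screened, and its atoms are at distance at least $1/4$ from the boundary. By (B.1), (B.2) and (2.3), its energy satisfies
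$$
\ell^{-d}F\le e''+CR^{-1/2}+C_Ra^{-3/4}.
$$
We choose $R$ large, and then $a_0$ large, so that the right side is at most $e'$. ∎
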